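# Tardy jobs and maximum tardiness: a short hardness proof with two job lengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heeger, Hermelin, Pinedo and Shabtay proved that it is strongly NP-complete to decide whether jobs can be scheduled on one machine with maximum tardiness at most $\ell$ and at most $K$ tardy jobs. We give a one-page proof by a direct reduction from Vertex Cover. It shows more: the problem is strongly NP-complete even if every job has length 4 or 5. In an independent supplement we treat the problem of minimizing first the number of tardy jobs and then the maximum tardiness. We give a short proof of its NP-hardness, and show that it is not strongly NP-hard unless NP has quasi-polynomial algorithms.

## 1. Introduction

Each job $j$ has a length $p_j$ and a due date $d_j$, both nonnegative integers. A *schedule* runs the jobs in some order on one machine, starting at time 0, without idle time or preemption. If job $j$ finishes at time $C_j$, its *tardiness* is $\max\{0,C_j-d_j\}$. The job is *tardy* if this is positive and *on time* otherwise. We write $T_{\max}$ for the largest tardiness, $\sum U_j$ for the number of tardy jobs, and $[n]=\{1,\dots,n\}$.

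The problem $1|T_{\max}\le\ell,\sum U_j\le K|$ asks whether some schedule satisfies both bounds. The problem $1||\mathrm{Lex}(\gamma_1,\gamma_2)$ asks to minimize $\gamma_2$ among the schedules that minimize $\gamma_1$. Its decision version specifies a bound on $\gamma_2$.

### Previous results

Each criterion alone can be minimized in polynomial time: $T_{\max}$ by Jackson's rule [3] and $\sum U_j$ by Moore's algorithm [8]. Minimizing $\sum U_j$ subject to arbitrary hard deadlines was shown to be NP-hard by Lawler [5] and strongly NP-hard by Yuan [9]. A bound on $T_{\max}$ is the special case with deadlines $d_j+\ell$. Its complexity remained open for about thirty years [6, 2].

Heeger, Hermelin, Pinedo and Shabtay [1] settled it. Their main theorem states that $1|T_{\max}\le\ell,\sum U_j\le K|$ is strongly NP-complete. They deduce the same for $1||\mathrm{Lex}(T_{\max},\sum U_j)$ and for weighted sums of the two criteria. By a separate reduction they prove that $1||\mathrm{Lex}(\sum U_j,T_{\max})$ is NP-complete, and they ask whether it is strongly so.

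To our knowledge, theirs is the only previous proof of the main theorem. It reduces from 3-Partition, uses nine types of jobs with lengths built from four orders of magnitude, and is verified through ten lemmas and five observations. Its hardest part shows that a solution can be assumed to have a prescribed normal form.

### What is new

Our main contribution is a short proof of the following stronger statement.

**Theorem 1.** *The problem $1|T_{\max}\le\ell,\sum U_j\le K|$ is strongly NP-complete, even if every job has length 4 or 5.*

Section 2 contains the entire proof. Its only external ingredient is the NP-completeness of Vertex Cover. It needs no normal form, no exchange argument and no separation of scales. It consists of three counts of the work finished by a given time, followed by the pigeonhole principle.

**Corollary 2.** *The problem $1||\mathrm{Lex}(T_{\max},\sum U_j)$ is strongly NP-complete, even if every job has length 4 or 5. For each fixed rational $\alpha>0$, the problem $1||\alpha T_{\max}+\sum U_j$ is strongly NP-complete, even with only two distinct job lengths.*

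The authors of [1] ask about fixed-parameter algorithms with respect to the number of distinct lengths. For these three problems, our results rule them out unless P = NP. Two lengths are the fewest possible in Theorem 1. With a single length $p$, the completion times are $p,2p,\dots$, and the problem is an assignment problem.

Section 4 is not needed for the results above. It reproves the second theorem of [1] and gives a conditional negative answer to their question about strong hardness.

**Theorem 3.** *(a) The problem $1||\mathrm{Lex}(\sum U_j,T_{\max})$ is NP-complete.*

*(b) It can be solved in time $P^{O(\log P)}$ plus a polynomial in the input size, where $P=\sum_j p_j$. Hence it is not strongly NP-hard unless $\mathrm{NP}\subseteq\mathrm{DTIME}(2^{O(\log^2 n)})$.*

**Borrowed ideas.** As in [1], we divide time into periods so that the tardy jobs of one period constrain the next. We also repeat a construction until a monotone state must stay constant on one copy. This device is used by Lokshtanov, Marx and Saurabh [7, Section 3].

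## 2. Proof of Theorem 1

A schedule is a certificate, so the problem is in NP. We reduce from Vertex Cover, which is NP-complete [4]. The input is a graph with vertex set $[n]$ and $m\ge1$ edges, together with $k\in[n]$. The question is whether some set of exactly $k$ vertices meets every edge.

The jobs are arranged in rows, with one job per vertex. The tardy jobs of a row will form a $k$-set that covers one designated edge. From one row to the next this set can only move towards smaller vertices, so it cannot change often.

### The instance

Put
$$R=n^2m,\qquad \ell=4n+2,\qquad K=k(R+1).$$
Let $e_1,\dots,e_R$ consist of $n^2$ consecutive *blocks*, each of which lists all $m$ edges.

- **Row 0** has $k$ jobs with due date 0. One has length 5 and the others have length 4.
- **Row $r$**, for $r\in[R]$, has a job $(r,v)$ for each $v\in[n]$. Its length is 5 if $v\in e_r$ and 4 otherwise. Its due date is
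$$d(r,v)=(r-1)\ell+4v+2.$$

The number of jobs and all numbers in the instance are $O(n^3m)$, so the reduction proves strong hardness.

Define $d(R+1,v)$ by the same formula. Then $d(r,n)=r\ell$ and $d(r,v)+\ell=d(r+1,v)$. Each row other than row 0 has total length $\ell$. Thus, for $1\le r\le R+1$, rows $0,\dots,r-1$ have total length
$$W_r=(r-1)\ell+4k+1.$$

### A cover gives a schedule

Let $S$ be a vertex cover of size $k$. Name the jobs of row 0 as $(0,v)$, $v\in S$. Proceed in rounds $r=1,\dots,R+1$, each with steps $v=1,\dots,n$:

> In step $v$ of round $r$, run job $(r-1,v)$ if $v\in S$. Otherwise run job $(r,v)$, or skip the step if $r=R+1$.

This runs every job exactly once.

Consider the end of step $v$ of round $r$, and let $s=|S\cap[v]|$. The machine has run all but $k-s$ jobs of rows $0,\dots,r-1$. It has also run at most $v-s$ jobs of row $r$. At most one of the latter has length 5, because $S$ meets $e_r$. So the current time is at most
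$$W_r-4(k-s)+4(v-s)+1=d(r,v).$$

Hence every job $(r,v)$ with $v\notin S$ is on time, which leaves at most $K$ tardy jobs. Row 0 is finished by time $d(1,n)=\ell$. Every other job $(r,v)$ is finished by time $d(r+1,v)=d(r,v)+\ell$. Thus $T_{\max}\le\ell$.

### A schedule gives a cover

Take any schedule with $T_{\max}\le\ell$ and at most $K$ tardy jobs. For $r\in[R]$ and $v\in[n]$, put
$$S_r=\{u\in[n]:(r,u)\text{ is tardy}\},\qquad s_r(v)=|S_r\cap[v]|.$$

**Step 1: each $S_r$ has size $k$ and meets $e_r$.**

Rows $0,\dots,r-1$ are due by time $(r-1)\ell$, so they are finished by time $r\ell$. So are the on-time jobs of row $r$, whose total length is $\ell-4|S_r|-|S_r\cap e_r|$. Therefore $W_r+\ell-4|S_r|-|S_r\cap e_r|\le r\ell$, that is,
$$4|S_r|+|S_r\cap e_r|\ \ge\ 4k+1. \tag{1}$$
Since $|e_r|=2$, this gives $|S_r|\ge k$. All $k$ jobs of row 0 are tardy, so the bound $K=k(R+1)$ forces $|S_r|=k$ for every $r$. Now (1) shows that $S_r$ meets $e_r$.

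**Step 2: $s_{r-1}(v)\le s_r(v)$ for $2\le r\le R$ and $v\in[n]$.**

Consider the time $d(r,v)=d(r-1,v)+\ell$, which exceeds $(r-1)\ell$. By then all of rows $0,\dots,r-1$ are finished, except possibly the tardy jobs $(r-1,u)$ with $u>v$. These exceptions have total length at most $4(k-s_{r-1}(v))+2$. The $v-s_r(v)$ on-time jobs $(r,u)$ with $u\le v$ are also finished. Therefore
$$W_r-4\bigl(k-s_{r-1}(v)\bigr)-2+4\bigl(v-s_r(v)\bigr)\ \le\ d(r,v).$$
This simplifies to $4\bigl(s_{r-1}(v)-s_r(v)\bigr)\le3$, and the claim follows by integrality.

**Step 3: $S_r$ is constant on some block.**

The integer $\Phi_r=\sum_{v=1}^n s_r(v)$ lies between 1 and $n^2$. By Step 2 it never decreases as $r$ grows. It strictly increases whenever $S_r\ne S_{r-1}$, because the numbers $s_r(v)$ determine $S_r$. So $S_r\ne S_{r-1}$ for at most $n^2-1$ indices $r$, and one of the $n^2$ blocks contains no such index.

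On that block all the sets $S_r$ equal one set $S$. The block lists every edge, so by Step 1 the set $S$ is a vertex cover of size $k$. ∎

## 3. Proof of Corollary 2

Both problems are in NP; for the first, recall that the minimum of $T_{\max}$ is computable in polynomial time [3].

The instance of Section 2 always has a schedule with $T_{\max}\le\ell$. Indeed, run the rows in order, each by increasing $v$. Then every tardiness is at most $4k+1<\ell$.

Now add $\ell$ to every due date. Add $n$ new jobs with due date 0, two of length 5 and the others of length 4. The new jobs have total length $\ell$ and are always tardy. The last of them has tardiness at least $\ell$, with equality exactly when they precede all old jobs. In that case each old job has the tardiness it would have in the original instance under the same order.

So the minimum of $T_{\max}$ is $\ell$. It is attained with at most $K+n$ tardy jobs if and only if the graph has a vertex cover of size $k$. This proves the first statement.

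For the second, multiply all lengths and due dates by $c=\lfloor (K+n)/\alpha\rfloor+1$. Now $T_{\max}$ is always a multiple of $c$ and at least $c\ell$. Since $\alpha c>K+n$, the inequality
$$\alpha T_{\max}+\sum U_j\le\alpha c\ell+K+n$$
holds if and only if $T_{\max}=c\ell$ and $\sum U_j\le K+n$. ∎

## 4. Supplement: the opposite lexicographic order

This section is independent of Sections 2 and 3 and has its own notation.

### Proof of Theorem 3(a)

Membership in NP follows from Moore's algorithm. Like [1], we reduce from Partition using short jobs, long jobs and fillers. Partition asks whether given positive integers $b_1,\dots,b_n$ with even sum $2h$ have a subfamily with sum $h$. It is NP-complete [4].

We first pass to the standard even–odd form. Put
$$a_{2i-1}=2hi,\qquad a_{2i}=2hi+b_i,\qquad t=hn(n+1)+h,$$
and write $a(S)=\sum_{v\in S}a_v$. Then $a_1\le\dots\le a_{2n}$ and $a([2n])=2t$. Call $S\subseteq[2n]$ a *transversal* if it contains exactly one element of each pair $\{2i-1,2i\}$. The Partition instance is solvable if and only if some transversal $S$ has $a(S)=t$.

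Put $A=3t$, $B=3nA$ and $\ell=n(A+B)$. Define an increasing sequence by
$$\delta_v=\lceil v/2\rceil B+\lfloor v/2\rfloor A+t\quad(1\le v<2n),\qquad \delta_{2n}=\ell.$$
The jobs are as follows.

| Jobs | Length | Due date |
|---|---|---|
| $X_v$, for $v\in[2n]$ | $A-a_v$ | $\delta_v$ |
| $9n^2+1$ fillers | $t$ | $\ell$ |
| $Y_v$, for $v\in[2n]$ | $B+a_v$ | $\ell+\delta_v$ |

The fillers have total length $nB+t$. Call the fillers and the jobs $X_v$ *small*. We show that the Partition instance is solvable if and only if some schedule minimizing $\sum U_j$ has $T_{\max}\le\ell$.

**The minimum number of tardy jobs is $2n$.** The small jobs have total length $\ell+nA-t$ and are due by time $\ell$. So the tardy small jobs have total length at least $nA-t$, and there are at least $n$ of them. If there are exactly $n$, none is a filler, since $(n-1)A+t<nA-t$. They are then the jobs $X_v$, $v\in S$, for a set $S$ with
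$$|S|=n,\qquad a(S)\le t. \tag{2}$$

All jobs together have length $2\ell+nB+t$ and are due by time $2\ell$. So the tardy jobs have total length more than $nB$. A set of at most $2n$ jobs with fewer than $n$ of the $Y_v$ has length at most $(n-1)B+2t+2nA<nB$. Thus a schedule with at most $2n$ tardy jobs has exactly $n$ tardy small jobs and exactly $n$ tardy jobs $Y_v$.

To attain $2n$, begin with $X_2,X_4,\dots,X_{2n}$, then the fillers, then $Y_1,Y_3,\dots,Y_{2n-1}$. These are all on time: $X_{2i}$ finishes by $iA$, the fillers by $\ell$, and $Y_{2i-1}$ by $\ell+iB+t$.

**A solution gives a schedule.** Let $S$ be a transversal with $a(S)=t$, and let $E$ be its complement. Schedule in three phases.

1. Run the $X_v$ with $v\in E$ by increasing $v$, and then the fillers. All are on time, and the phase ends at time $\ell$.
2. For $v=1,\dots,2n$, run $X_v$ if $v\in S$ and $Y_v$ if $v\in E$. Step $v$ ends at time
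$$\ell+A|S\cap[v]|+B|E\cap[v]|+a(E\cap[v])-a(S\cap[v])\ \le\ \ell+\delta_v.$$
The phase ends at time exactly $2\ell$.
3. Run the $Y_v$ with $v\in S$ by increasing $v$. Job $Y_v$ finishes by $2\ell+\lceil v/2\rceil B+t\le2\ell+\delta_v$.

Only the $2n$ jobs $X_v,Y_v$ with $v\in S$ can be tardy, and $T_{\max}\le\ell$.

**A schedule gives a solution.** Take a schedule with $2n$ tardy jobs and $T_{\max}\le\ell$. Let $S$ be as in (2), and let $E$ index the $n$ on-time jobs $Y_v$.

The on-time small jobs have total length $\ell-t+a(S)$. They are finished by time $\ell+\delta_v$, as are the $X_u$ with $u\in S\cap[v]$ and the $Y_u$ with $u\in E\cap[v]$. Hence
$$A|S\cap[v]|+B|E\cap[v]|+a(S\setminus[v])+a(E\cap[v])\ \le\ \delta_v+t.$$
Taking $v=2n$ gives $a(E)\le t$. For any $v$, dropping the two $a$-terms, dividing by $A=3t$ and rounding down gives
$$|S\cap[v]|+3n|E\cap[v]|\ \le\ \lfloor v/2\rfloor+3n\lceil v/2\rceil. \tag{3}$$

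By (3), $|E\cap[2i]|\le i$ for all $i$. So the $i$-th smallest element of $E$ lies in the $i$-th pair or a later one. If it lay in a later pair for some $i$, then $a(E)\ge hn(n+1)+2h>t$. Thus $E$ is a transversal, and its complement $F$ is a transversal with $a(F)\ge t$.

We claim that $|S\cap[v]|\le|F\cap[v]|$ for all $v$.

- If $v$ is even or $v\in E$, then $|E\cap[v]|=\lceil v/2\rceil$. So (3) gives $|S\cap[v]|\le\lfloor v/2\rfloor=|F\cap[v]|$.
- Otherwise, the even case gives $|S\cap[v]|\le|S\cap[v+1]|\le(v+1)/2=|F\cap[v]|$.

So for each $i$, the $i$-th smallest element of $F$ is at most the $i$-th smallest element of $S$. As the $a_v$ are nondecreasing, $t\le a(F)\le a(S)\le t$. Hence $F$ is a transversal with $a(F)=t$. ∎

### Proof of Theorem 3(b)

Jobs of length zero can be run first and ignored, so there are at most $P$ jobs. We may assume $P\ge2$ and replace due dates above $P$ by $P$. Compute the minimum number $k^*$ of tardy jobs by Moore's algorithm. If $k^*=0$, we are done. Otherwise it suffices to test, for each $\ell\in[P]$, whether some schedule has $k^*$ tardy jobs and $T_{\max}\le\ell$.

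By Jackson's rule [3], jobs can meet given integer deadlines if and only if, for each integer $z\ge0$, the jobs with deadline at most $z$ have total length at most $z$. In that case, sorting by deadline meets them.

Write $p(\cdot)$ for total length, and put $D(z)=p(\{j:d_j\le z\})-z$. Given a set $L$ of jobs, assign deadline $d_j+\ell$ to the jobs in $L$ and $d_j$ to the others. We see that some schedule has $T_{\max}\le\ell$ and no tardy job outside $L$ if and only if
$$p(\{j\in L: z-\ell<d_j\le z\})\ \ge\ D(z)\qquad\text{for all integers } z\ge0. \tag{4}$$
This is automatic for $z\ge P$. With no bound on $T_{\max}$, the criterion is (4) with the restriction $z-\ell<d_j$ removed.

**Tardy jobs occupy few periods.** Suppose that $L$ satisfies (4) and $|L|=k^*$. Then every $j\in L$ satisfies
$$p_j>p(\{i\in L:d_i\le d_j-\ell\}). \tag{5}$$
Otherwise $L\setminus\{j\}$ would satisfy the criterion with no bound on $T_{\max}$, contradicting the minimality of $k^*$. Indeed, for $z<d_j$ the job $j$ is not counted in (4). For $z\ge d_j$, the jobs on the right of (5) are not counted in (4). They are counted once the restriction is removed, and they make up for $j$.

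For $0\le r\le\lfloor P/\ell\rfloor$, let $w_r$ be the total length of the jobs of $L$ that are due in the period $[r\ell,(r+1)\ell)$. Suppose $q$ periods have $w_r>0$. Choose a job of $L$ from the first, third, fifth, … of these periods. The chosen due dates are more than $\ell$ apart, so by (5) the chosen lengths are at least $1,2,4,\dots$. Therefore $q\le2\log_2P+2$. There are only $P^{O(\log P)}$ vectors $w$ with this many nonzero entries, each at most $P$, and we try them all.

**Dynamic program for a fixed $w$.** Build $L$ in stages $x=0,\dots,\ell-1$. In stage $x$ decide, one job at a time, which jobs with $d_j\equiv x\pmod\ell$ belong to $L$. A state records the number of jobs chosen so far and, for each period $r$, the total length $y_r\le w_r$ of the chosen jobs due in it. There are at most $(P+1)^{q+1}$ states, and we maintain the reachable ones.

At the end of stage $x$, condition (4) for $z=r\ell+x$ reads
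$$y_r+w_{r-1}-y_{r-1}\ \ge\ D(r\ell+x),$$
where $w_{-1}=y_{-1}=0$. Discard every state that violates this for some $r$. After the last stage, accept if the state with $k^*$ chosen jobs and $y=w$ remains.

The program accepts exactly when some set $L$ of size $k^*$ with period totals $w$ satisfies (4). Backtracking recovers $L$, and hence a schedule. Over all $\ell$ and $w$, the running time is $P^{O(\log P)}$. On inputs of size $n$ with polynomially bounded numbers this is $2^{O(\log^2n)}$, which gives the last assertion. ∎

## References

1. K. Heeger, D. Hermelin, M. L. Pinedo and D. Shabtay. Minimizing the number of tardy jobs and maximal tardiness on a single machine is NP-hard. arXiv:2404.02784, 2024. Also circulated with "NP-complete" in the title.
2. Y. Huo, J. Y.-T. Leung and H. Zhao. Bi-criteria scheduling problems: number of tardy jobs and maximum weighted tardiness. *European Journal of Operational Research* 177, 2007.
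3. J. R. Jackson. Scheduling a production line to minimize maximum tardiness. Research Report 43, Management Science Research Project, UCLA, 1955.
4. R. M. Karp. Reducibility among combinatorial problems. In *Complexity of Computer Computations*, Plenum, 1972.
5. E. L. Lawler. Scheduling a single machine to minimize the number of late jobs. Technical Report UCB/CSD-83-139, University of California, Berkeley, 1983.
6. C.-Y. Lee and G. L. Vairaktarakis. Complexity of single machine hierarchical scheduling: a survey. In *Complexity in Numerical Optimization*, World Scientific, 1993.
7. D. Lokshtanov, D. Marx and S. Saurabh. Known algorithms on graphs of bounded treewidth are probably optimal. *ACM Transactions on Algorithms* 14, 2018. arXiv:1007.5450.
8. J. M. Moore. An $n$ job, one machine sequencing algorithm for minimizing the number of late jobs. *Management Science* 15, 1968.
9. J. Yuan. Unary NP-hardness of minimizing the number of tardy jobs with deadlines. *Journal of Scheduling* 20, 2017. doi:10.1007/s10951-016-0479-8.
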